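\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\title{The symmetric hit conjecture is false\\ in six or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Si}{\mathfrak{S}}

\newtheorem{thm-intro}{Theorem}
\newtheorem{conj-intro}[thm-intro]{Conjecture}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\maketitle

\begin{abstract}
A polynomial over $\FF$ is \emph{hit} if it is a sum of images of Steenrod
squares of positive degree. The symmetric hit conjecture of Janfada and Wood
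compares this notion in the cohomology of $(\mathbb{R}P^\infty)^n$ and in that
of $BO(n)$. It predicts that the symmetrization of a hit monomial is hit in the
algebra of symmetric polynomials.

We disprove it for every $n\geq 6$. More precisely, in each of infinitely many
degrees we exhibit $2^{n-6}$ hit monomials whose symmetrizations are linearly
independent modulo the hit elements of $H^*(BO(n);\FF)$.

The method has a parallel in Djament's use of grassmannians in generic
representation theory. We reduce the hit problem for a monomial of large degree
to small problems indexed by the points of a finite grassmannian, and remove most
of these with a test monomial. What remains is a calculation in three variables
and in degree $16$, which is done by hand.
\end{abstract}

\smallskip
\noindent
{\small \emph{Keywords:} Steenrod algebra, hit problem, symmetric polynomials,
modular representations, grassmannians.

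\noindent
\emph{Mathematics Subject Classification:} 55S10 (13A50, 20C33, 55R40).}

\tableofcontents

\section*{Introduction}

The algebra $P(n)=\FF[x_1,\dots,x_n]$, with generators of degree $1$, is the
mod~$2$ cohomology of $(\mathbb{R}P^\infty)^n$. The Steenrod algebra $\A$ acts on
it: the total square $\sum_i\Sq^i$ is the algebra endomorphism which sends each
linear form $x$ to $x+x^2$. The symmetric polynomials form a submodule $B(n)$,
isomorphic to $H^*(BO(n);\FF)$. An element of an $\A$-module $M$ is \emph{hit in
$M$} if it can be written $\sum_{i>0}\Sq^i(m_i)$ with $m_i\in M$. Determining the
hit elements amounts to finding minimal systems of generators of $M$. For $P(n)$
this is Peterson's \emph{hit problem}, and for $B(n)$ it is the \emph{symmetric
hit problem}. The treatise \cite{WW} of Walker and Wood covers both.

\smallskip

The algebra $B(n)$ has a basis of symmetrized monomials $\sigma(f)$, where
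$\sigma(f)$ is the sum of the distinct monomials in the $\Si_n$-orbit of $f$. The
transfer $\sum_{\pi\in\Si_n}\pi:P(n)\to B(n)$ is $\A$-linear. It sends $f$ to
$\sigma(f)$ if the exponents of $f$ are distinct, and to $0$ otherwise. The
following statement is therefore clear for distinct exponents, and its content
lies in the case of repeated ones.

\begin{conj-intro}\label{conj}
If a monomial $f$ is hit in $P(n)$, then $\sigma(f)$ is hit in $B(n)$.
\end{conj-intro}

This is the \emph{symmetric hit conjecture}. It arose from the work of Janfada
and Wood \cite{JW1}, who carried the main general theorems on the hit problem
over to $B(n)$; see also \cite[Chapter~25]{WW}. It is known for $n\leq 3$, where
generators of $B(n)$ have been determined (\cite{JW2}, \cite{Jan}). The case of
four variables is the subject of a recent preprint of Ph\'uc and Danchev
\cite{PD}. To our knowledge, no counterexample was known for any $n$. Our main
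result is the following.

\begin{thm-intro}\label{thi}
Let $n\geq 6$. In each of infinitely many degrees, there are $2^{n-6}$ monomials
which are hit in $P(n)$ and whose symmetrizations are linearly independent modulo
the hit elements of $B(n)$. In particular, Conjecture~\ref{conj} is false for
every $n\geq 6$.
\end{thm-intro}

The first example that we obtain is
\begin{equation}\label{eq-ex}
x_1^{38399}\,x_2^{38399}\,x_3^{2816}\,x_4^{2816}\,x_5^{2559}\,x_6^{65535}.
\end{equation}
Its symmetrization is not even hit in the much larger algebra of polynomials
invariant under the single permutation $(12)(34)$.

\medskip

Our use of sums over a grassmannian draws in part on Djament's proof \cite{Dj} that the functor
$V\mapsto\FF[V]^{\otimes3}$ is noetherian. There, a large functor is compared
with direct sums indexed by grassmannians. Division functors act on the principal
terms of these sums in a computable way, all other terms being strictly smaller.
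Well chosen test functors then eliminate the principal terms, and the problem
becomes a finite calculation with modular representations. We use no theorem of
\cite{Dj}, but our argument resembles this plan, with multiplication by Frobenius powers in
the role of division. It takes the following form.
\begin{enumerate}
\item In suitable degrees, the class of $(x_1\cdots x_k)^{2^j-1}g^{2^j}$ splits,
up to smaller terms which are hit, into pieces indexed by an affine chart of a
grassmannian over $\FF$. Each piece depends only on the restriction of $g$ to the
corresponding subspace.
\item A test monomial, inserted among the binary digits of $g$, kills all the
pieces except a few prescribed ones. A \emph{monomial} in five variables can thus
be made to behave like a prescribed \emph{product of linear forms} in three
variables.
\item The product $x^5y^5z^2(x+z)^2(y+z)^2$ is hit in $\FF[x,y,z]$, but not in
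the subalgebra of polynomials symmetric in $x$ and $y$.
\end{enumerate}
A sixth variable prevents this obstruction from cancelling in the sum over the
symmetric group.

\smallskip

The first step has precedents in the literature on the hit problem. Flags of
subspaces were brought into the subject by Crabb and Hubbuck \cite{CH}, and flag
modules were studied further by Walker and Wood \cite{WW-flag}. For hyperplanes,
reductions of the same kind are due to Nam \cite{Nam} and Sum \cite{Sum}. The
relations of Section~\ref{s2} are instances of what is called splicing in
\cite{WW}. Our application needs subspaces of codimension two, so we give a full
proof of the statement that we use.

We do not decide the cases $n=4$ and $n=5$ of Conjecture~\ref{conj}, and we have
not tried to minimize the degree. We do show that the natural way of proving the
conjecture, which is to transfer a hit equation invariant under the stabilizer of
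$f$, already breaks down for $n=5$ (Remark~\ref{rq-five}).

\medskip

Section~\ref{s1} fixes notation and explains where grassmannians enter.
Section~\ref{s2} proves the criterion for being hit; only
Proposition~\ref{pr-chart} is needed for the main theorem. Section~\ref{s3}
constructs the monomials and proves Theorem~\ref{thi}. The classical results that
we use are stated in the appendix.

\section{Cohits and grassmannians}\label{s1}

\paragraph*{Conventions.}
Polynomials have coefficients in $\FF$ and are homogeneous. A polynomial is called
\emph{hit}, with no further qualification, if it is hit in the ambient polynomial
algebra, and $f\equiv g$ means that $f+g$ is hit. Substitutions of linear forms
for the variables are $\A$-linear. If $\tau$ is a permutation of the variables, we
call a polynomial \emph{$\tau$-hit} if it is hit in the algebra of
$\tau$-invariant polynomials. An element which is hit in $B(n)$ is $\tau$-hit for
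every $\tau\in\Si_n$. The letter $C$ denotes Kameko's map (see the appendix).

\paragraph*{Sums over a grassmannian.}
For a finite $\FF$-vector space $V$, let $Q^d(V)$ be the space of \emph{cohits},
that is, the quotient of $S^d(V)$ by the hit elements. Suppose that
$d=k(2^j-1)+2^je$. For a subspace $Y\subset V$ of codimension $k$, choose a basis
of $V/Y$, reduce modulo $Y$ and apply $C^j$. Together these maps give
\begin{equation}\label{eq-phi}
Q^d(V)\longrightarrow\bigoplus_{\operatorname{codim}Y=k}Q^e(V/Y).
\end{equation}
The target has the shape of the grassmannian integral of \cite{Dj-gr} and
\cite{Dj}.

\paragraph*{Affine charts.}
Let $x_1,\dots,x_k,y_1,\dots,y_l$ be a basis of $V$.

\begin{defi}
A \emph{retraction} is an algebra homomorphism
$$\rho:\FF[x_1,\dots,x_k,y_1,\dots,y_l]\to\FF[x_1,\dots,x_k]$$
which fixes each $x_a$ and sends each $y_b$ to a linear form $\sum_a t_{ab}x_a$,
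with $t_{ab}\in\FF$.
\end{defi}

The $2^{kl}$ retractions correspond to the subspaces $Y$ complementary to the span
of the $x_a$. The image of $(x_1\cdots x_k)^{2^j-1}g^{2^j}$ under (\ref{eq-phi})
vanishes outside this chart, and its component at $\rho$ is the class of
$\rho(g)$.

\paragraph*{Strategy.}
We shall prove that, under suitable hypotheses, (\ref{eq-phi}) detects the classes
of this form. For $k=3$ and $l=2$, we then find a monomial $g$, invariant under an
involution $\tau$, such that all $64$ polynomials $\rho(g)$ are hit, while
$\rho_0(g)$ is not $\tau$-hit for a certain $\tau$-equivariant retraction
$\rho_0$.

\section{Study of long runs of binary digits}\label{s2}

\begin{hyp}\label{hyp}
In this section we work in $P=\FF[x_1,\dots,x_k,y_1,\dots,y_l]$, with $k\geq1$. We
fix an integer $j\geq1$ and a degree
$$d=\sum_{i=1}^k(2^{s_i}-1),\qquad s_1>\dots>s_{k-1}\geq s_k\geq j.$$
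The integer $e\geq0$ is defined by $d=k(2^j-1)+2^je$.
\end{hyp}

\subsection{Words and low monomials}

\begin{defi}
A \emph{block} is a squarefree monomial of degree $k$. A \emph{word} of length $i$
is a sequence of blocks $W=(W_0|\cdots|W_{i-1})$, and we put
$$[W]=W_0W_1^2\cdots W_{i-1}^{2^{i-1}}.$$
A monomial is \emph{low} if it is of the form $[W]\,m^{2^i}$, where $W$ has length
$i$ with $0\leq i<j$, and $m$ is a monomial with fewer than $k$ odd exponents.
\end{defi}

\begin{lm}\label{lm-low}
Every low monomial of degree $d$ is hit.
\end{lm}

\begin{proof}
The weight sequence of the monomial $[W]m^{2^i}$ begins with $i$ entries equal to
$k$, followed by a smaller entry. That of $\prod_a x_a^{2^{s_a}-1}$ begins with $j$
entries equal to $k$. So Theorem~\ref{th-singer} applies.
\end{proof}

\begin{lm}\label{lm-prefix}
Let $W$ be a word of length $i\leq j$ and $h$ a hit polynomial. If $[W]h^{2^i}$ has
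degree $d$, then it is hit.
\end{lm}

\begin{proof}
The total square of a block $W_t$ is $W_t\prod_{v\mid W_t}(1+v)$, where $v$ runs
over variables. Each term of this product other than $W_t$ has fewer than $k$ odd
exponents. Expand the total square of $[W]$ block by block, and consider in each
term the first block which has been altered. This shows that, for $s>0$ and any
polynomial $p$, the product $\Sq^s([W])\,p^{2^i}$ is a sum of low monomials.

We may assume that $h=\Sq^r(p)$ with $r>0$. The Cartan formula gives
$$\Sq^{2^ir}\big([W]p^{2^i}\big)=[W]h^{2^i}
+\sum_{s=1}^{r}\Sq^{2^is}([W])\,(\Sq^{r-s}p)^{2^i},$$
and the last sum is hit by Lemma~\ref{lm-low}.
\end{proof}

\subsection{Relations between words}

\begin{nota}
Let $U$ and $U'$ be formal sums of words of the same length $r\leq j$. We write
$U\sim U'$ if
$$[W|U|W']\,g^{2^j}\equiv[W|U'|W']\,g^{2^j}$$
for all words $W$, $W'$ of total length $j-r$ and all $g$ of degree $e$. Here the
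bars denote concatenation, and $[-]$ is extended linearly.
\end{nota}

In the next lemma, the second relation is a Pl\"ucker relation. The third one is
responsible for the fact that only $\FF$-rational points of the grassmannian
occur.

\begin{lm}\label{lm-rel}
Assume $j\geq3$. Let $\xi$ and $\eta$ be squarefree monomials of degrees $k+1$ and
$k-1$.
\begin{enumerate}
\item If $W$ is a word of length $i<j$, and $h$ is a polynomial such that the
following sum has degree $d$, then
\begin{equation}\label{eq-K}
\sum_{v\mid\xi}\,[W\,|\,\xi/v]\,(vh)^{2^{i+1}}\equiv0.
\end{equation}
\item We have
\begin{equation}\label{eq-P}
\sum_{v\mid\xi,\ v\nmid\eta}(\xi/v\,|\,v\eta)\sim0.
\end{equation}
\item We have
\begin{equation}\label{eq-I}
\sum_{v\mid\xi,\ v\nmid\eta}(\xi/v\,|\,\xi/v\,|\,v\eta)\sim0.
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
Since $\Sq^1(\xi h^2)=\sum_{v\mid\xi}(\xi/v)(vh)^2$, the first assertion follows
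from Lemma~\ref{lm-prefix}.

For the other two, let $W$, $W'$ and $g$ be as in the definition of $\sim$, let
$i'$ be the length of $W'$, and put $R=[W']g^{2^{i'}}$. To obtain (\ref{eq-P}),
take $h=\eta R^2$ in (\ref{eq-K}). To obtain (\ref{eq-I}), take
$h=\xi(\eta R^2)^2$, so that $vh=(\xi/v)(v\eta R^2)^2$. In both cases, if $v$
divides $\eta$, then each monomial of $v\eta R^2$ has $k-2$ odd exponents. The
corresponding terms are low and may be dropped. The remaining terms are the ones
displayed.
\end{proof}

We now put
$$X=x_1\cdots x_k,\qquad A_{ab}=Xy_b/x_a\quad(1\leq a\leq k,\ 1\leq b\leq l).$$

\begin{lm}\label{lm-set}
Assume $j\geq3$, and let $g$ have degree $e$. Let $W$ be a word of length $j$ in
the blocks $X$ and $A_{ab}$, in which $X$ occurs at least once. Modulo hit
elements, $[W]g^{2^j}$ depends only on $g$ and on the set of pairs $(a,b)$ such
that $A_{ab}$ occurs in $W$.
\end{lm}

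\begin{proof}
It suffices to establish, for any two blocks $A$ and $A'$ among the $A_{ab}$, the
relations
$$(X|A)\sim(A|X),\qquad (A|A'|X)\sim(A'|A|X),\qquad (A|A|X)\sim(X|X|A).$$
Indeed, the first lets us move the letters $X$ freely, the second then lets us
reorder the other letters, and the third removes repetitions.

If two blocks $U$ and $U'$ have exactly $k-1$ variables in common, apply
(\ref{eq-P}) to their least common multiple $\xi$ and their greatest common divisor
$\eta$. This gives $(U|U')\sim(U'|U)$. It proves the first relation. It also proves
the second one when $A=A_{ab}$ and $A'=A_{a'b'}$ with $a=a'$ or $b=b'$. The third
relation, for $A=A_{ab}$, is (\ref{eq-I}) with $\xi=Xy_b$ and $\eta=X/x_a$.

It remains to prove the second relation when $a\neq a'$ and $b\neq b'$. Let
$D=Xy_by_{b'}/(x_ax_{a'})$. Apply (\ref{eq-P}) first with $\xi=Xy_b$ and
$\eta=D/y_b$, and then with $\xi=Dx_a$ and $\eta=X/x_a$. We get
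\begin{align*}
(X|D)&\sim(A_{ab}|A_{a'b'})+(A_{a'b}|A_{ab'}),\\
(D|X)&\sim(A_{a'b'}|A_{ab})+(A_{a'b}|A_{ab'}).
\end{align*}
These give two expressions for $(X|D|X)$. Move $X$ to the right in the second one
and compare them. The terms $(A_{a'b}|A_{ab'}|X)$ cancel, and
$(A_{ab}|A_{a'b'}|X)\sim(A_{a'b'}|A_{ab}|X)$ remains.
\end{proof}

\subsection{Hit polynomials and affine charts}

The following proposition is the goal of this section.

\begin{pr}\label{pr-chart}
Under Hypothesis~\ref{hyp}, suppose that $l\geq1$ and $j\geq kl+2$, and let
$g\in P$ have degree $e$. Then $X^{2^j-1}g^{2^j}$ is hit if and only if $\rho(g)$
is hit for every retraction $\rho$.
\end{pr}

\begin{proof}
The condition is necessary because $\rho(g)=C^j\rho(X^{2^j-1}g^{2^j})$.

For the converse, let $\mathcal{O}=\FF[t_{ab}]/(t_{ab}^2+t_{ab})$, placed in degree
$0$. This is the algebra of $\FF$-valued functions on the set of retractions. It
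has the basis $t_S=\prod_{(a,b)\in S}t_{ab}$, where $S$ runs over the subsets of
$\{1,\dots,k\}\times\{1,\dots,l\}$. Let $W_S$ be the word of length $j$ which lists
the $A_{ab}$ with $(a,b)\in S$, in some order, and continues with letters $X$. It
ends with at least two letters $X$. Write $P^e$ for the part of degree $e$ of $P$,
and define a linear map
$$\Lambda:\mathcal{O}\otimes P^e\to P^d/(\text{hit elements}),\qquad
\Lambda(t_S\otimes p)=[W_S]\,p^{2^j}.$$

Write $W_S=(W|X)$, and apply (\ref{eq-K}) to this word $W$, to $\xi=Xy_b$, and to a
polynomial $h$ of degree $e-1$. We obtain
$$[W_S](y_bh)^{2^j}\equiv\sum_a[W|A_{ab}](x_ah)^{2^j}
\equiv\sum_a[W_{S\cup\{(a,b)\}}](x_ah)^{2^j}.$$
The second congruence comes from Lemma~\ref{lm-set}, which applies because $W$
still contains a letter $X$. Hence $\Lambda$ vanishes on the part of degree $e$ of
the ideal of $\mathcal{O}\otimes P$ generated by the elements
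$y_b+\sum_at_{ab}x_a$.

Let $1_\rho\in\mathcal{O}$ be the characteristic function of a retraction $\rho$.
Modulo this ideal, $1_\rho\otimes y_b$ equals $1_\rho\otimes\rho(y_b)$, so
$1_\rho\otimes g$ equals $1_\rho\otimes\rho(g)$. Therefore the class of
$X^{2^j-1}g^{2^j}$ is
$$\Lambda(1\otimes g)=\sum_\rho\Lambda\big(1_\rho\otimes\rho(g)\big).$$
Each term on the right is the class of a sum of polynomials $[W_S]\rho(g)^{2^j}$.
If $\rho(g)$ is hit, these are hit by Lemma~\ref{lm-prefix}.
\end{proof}

\section{Hit monomials whose symmetrization is not hit}\label{s3}

We begin with two general lemmas (\S\,\ref{par31}). We then carry out the
calculation in three variables and realize it by a monomial in five variables
(\S\,\ref{par32}). The passage to symmetric polynomials comes last
(\S\,\ref{par33}).

\subsection{Formal framework}\label{par31}

\begin{lm}\label{lm-top}
Let $F$ be a hit polynomial of degree less than $2^N$, let $w$ be a variable and
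let $p$ be any polynomial. Then $F\,w^{2^N-1}p^{2^N}$ is hit.
\end{lm}

\begin{proof}
Write $F=\sum_{0<i<2^N}\Sq^i(F_i)$. For $i<2^N$, the operation $\chi(\Sq^i)$
commutes with multiplication by $p^{2^N}$. It sends $w^{2^N-1}$ to a scalar
multiple of $w^{2^N+i-1}$. So (\ref{eq-chi}) gives
$$F\,w^{2^N-1}p^{2^N}\equiv F'\,w^{2^N}p^{2^N}$$
for some $F'$ of degree $\deg F-1<2^N-1$. Now
$w^{2^N}p^{2^N}=\chi(\Sq^{2^N-1})(wp^{2^N})$. By (\ref{eq-chi}) again, the right
hand side is congruent to $\Sq^{2^N-1}(F')\,wp^{2^N}$, which is zero by
instability.
\end{proof}

\begin{lm}\label{lm-fix}
Let $f\in P(n)$ be a hit monomial and $\tau\in\Si_n$ an involution. Modulo
$\tau$-hit elements, $\sigma(f)$ equals the sum of the $\tau$-invariant monomials
in the orbit of $f$.
\end{lm}

\begin{proof}
The other monomials of the orbit come in pairs $\{m,\tau m\}$. Each such $m$ is
hit, say $m=\sum_{i>0}\Sq^i(m_i)$, and then
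$m+\tau m=\sum_{i>0}\Sq^i(m_i+\tau m_i)$ is $\tau$-hit.
\end{proof}

\subsection{From three variables to five}\label{par32}

From now on, the first five variables are called $x,y,z,u,v$. The involution $\tau$
exchanges $x$ with $y$ and $u$ with $v$, and fixes all other variables. It
preserves $\FF[x,y,z]$. For $\nu\in\{x,y,z\}$, put
$$E_\nu=x^5y^5z^2\,(xy+xz+yz+\nu^2)^2.$$
Thus $E_z=x^5y^5z^2(x+z)^2(y+z)^2$ is $\tau$-invariant.

\begin{lm}\label{lm-Ehit}
The polynomials $E_x$, $E_y$ and $E_z$ are hit.
\end{lm}

\begin{proof}
We have $E_\nu=xy\,g^2$, where
$$g=x^3y^3z+x^3y^2z^2+x^2y^3z^2+x^2y^2z\nu^2.$$
Let $h=x^3y^3+x^4y^2$. Since $\Sq^1(xyzh^2)=yz(xh)^2+xz(yh)^2+xy(zh)^2$, we have
\begin{equation}\label{eq-E}
E_\nu\equiv xy\,(g+zh)^2+yz\,(xh)^2+xz\,(yh)^2.
\end{equation}
For a quadratic form $q$ and $i>0$, the Cartan formula reads
$$q\,(\Sq^ip)^2=\Sq^{2i}(qp^2)+(q\,\Sq^{i-1}p)^2,$$
and squares of positive degree are hit. So $qr^2$ is hit whenever $r$ is hit. By
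(\ref{eq-E}), it is enough to show that $yh$, $xh$ and $g+zh$ are hit. For the
first two,
$$yh=\Sq^1(x^3y^3),\qquad xh=\Sq^1(x^3y^3)+\Sq^2(x^3y^2).$$
The third one is
$$g+zh=x^3y^2z^2+x^2y^3z^2+x^2y^2z\nu^2+x^4y^2z.$$
The exponents of each of these four terms form a permutation of $(1,2,4)$ or of
$(3,2,2)$. All such monomials are congruent to one another, by the identities
\begin{align*}
\Sq^1(xyz^4)&=x^2yz^4+xy^2z^4,\\
\Sq^2(xy^2z^2)&=xy^4z^2+xy^2z^4,\\
\Sq^1(x^3y^2z)&=x^4y^2z+x^3y^2z^2
\end{align*}
and those obtained from them by permuting the variables. A sum of four of them is
therefore hit.
\end{proof}

\begin{lm}\label{lm-Enot}
The polynomial $E_z$ is not $\tau$-hit in $\FF[x,y,z]$.
\end{lm}

\begin{proof}
Consider the $\A$-linear map
$$\delta:\FF[x,y,z]\to\FF[x,y],\qquad\delta(p)=p(x,y,0)+p(x,y,x+y).$$
If $p$ is $\tau$-invariant, then $\delta(p)$ is symmetric and vanishes at $x=y=1$.
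Being homogeneous, it then contains no monomial $x^ay^a$, so it can be written
$r+\tau r$.

For $r\in\FF[x,y]$ of degree $16$, let $\varphi(r)$ be the coefficient of $x^{15}t$
in $r(x,x+t)$. By Lemma~\ref{lm-coef}, $\varphi$ vanishes on hit polynomials. We
have $\varphi(x^ay^b)=b\bmod2$. As $a+b=16$, the integers $a$ and $b$ have the same
parity, and $\varphi(x^8y^8)=0$. So $\varphi$ also vanishes on symmetric
polynomials.

Suppose that $E_z=\sum_{i>0}\Sq^i(p_i)$ with all $p_i$ invariant under $\tau$, and
write $\delta(p_i)=r_i+\tau r_i$. We have
$$\delta(E_z)=x^7y^7(x+y)^2=x^9y^7+x^7y^9.$$
Hence $x^9y^7+\sum_{i>0}\Sq^i(r_i)$ is killed by $1+\tau$, that is, it is
symmetric. But $\varphi$ takes the value $1$ on it, a contradiction.
\end{proof}

We now introduce the test monomial $T$, and the monomial $G$ built from it:
$$T=xyz\,(uv)^3,\qquad E=(xy)^5z^2(uv)^2,\qquad
G=TE^4=(xy)^{21}z^9(uv)^{11}.$$
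The degree of $G$ is $73$. Retractions go from $\FF[x,y,z,u,v]$ to $\FF[x,y,z]$,
and $C$ is Kameko's map in three variables. We single out the $\tau$-equivariant
retraction
$$\rho_0(u)=x+z,\qquad\rho_0(v)=y+z.$$

\begin{lm}\label{lm-test}
Let $\rho$ be a retraction. If $\rho(u)$ and $\rho(v)$ are two distinct elements of
$\{x+y,\,x+z,\,y+z\}$, with common variable $\nu$, then $C^2\rho(G)=E_\nu$. In all
other cases, $C^2\rho(G)=0$.
\end{lm}

\begin{proof}
Put $\lambda=\rho(u)$ and $\lambda'=\rho(v)$, and let $\nu$ be the sum of the
variables which occur in both $\lambda$ and $\lambda'$. Then
$\lambda\lambda'+\nu^2$ is a sum of squarefree monomials, so
$C(xyz\,\lambda\lambda')=\nu$. From
$$\rho(G)=xyz\,\lambda\lambda'\cdot\big(\lambda\lambda'\rho(E)^2\big)^2$$
and (\ref{eq-C}) we deduce
$$C^2\rho(G)=C\big(\nu\lambda\lambda'\rho(E)^2\big)
=\det(\nu,\lambda,\lambda')\,\rho(E).$$
The forms $\nu$, $\lambda+\nu$ and $\lambda'+\nu$ involve pairwise disjoint sets of
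variables. They are therefore independent exactly when they are $x$, $y$, $z$ in
some order. This is the first case of the statement. In that case
$\lambda\lambda'=xy+xz+yz+\nu^2$, so $\rho(E)=E_\nu$.
\end{proof}

\begin{pr}\label{pr-five}
Let $j\geq8$, and let
$$F=(xyz)^{2^j-1}G^{2^j}
=(xy)^{22\cdot2^j-1}\,z^{10\cdot2^j-1}\,(uv)^{11\cdot2^j}.$$
The monomial $F$ is hit, and $\rho_0(F)$ is not $\tau$-hit in $\FF[x,y,z]$.
\end{pr}

\begin{proof}
By Lemmas~\ref{lm-test} and~\ref{lm-Ehit}, $C^2\rho(G)$ is hit for every retraction
$\rho$. The integers $73=63+7+3$ and $35=31+3+1$ are odd and not of the form
$2^s-1$, so $\mu(73)=\mu(35)=3$. Two applications of Theorem~\ref{th-kameko} show
that $\rho(G)$ is hit.

The degree of $F$ is
$$d=76\cdot2^j-3=(2^{j+6}-1)+(2^{j+3}-1)+(2^{j+2}-1).$$
So Hypothesis~\ref{hyp} holds with $k=3$, $l=2$ and $e=73$. As $j\geq kl+2$,
Proposition~\ref{pr-chart} shows that $F$ is hit.

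The map $C$ commutes with $\tau$. By (\ref{eq-CSq}), it sends $\tau$-hit
polynomials to $\tau$-hit polynomials. Since
$C^{j+2}\rho_0(F)=C^2\rho_0(G)=E_z$, the second assertion follows from
Lemma~\ref{lm-Enot}.
\end{proof}

\begin{rem}\label{rq-five}
It follows that $F$ is not $\tau$-hit. In particular, $F$ is a hit monomial in five
variables which is not hit in the algebra of invariants of its stabilizer. This
does not yet contradict Conjecture~\ref{conj}: the orbit of $F$ contains a second
$\tau$-invariant monomial, obtained by exchanging the two pairs of variables, and
Lemma~\ref{lm-fix} involves the sum of the two. The additional variables below
serve to tell the pairs apart.
\end{rem}

\subsection{The main results}\label{par33}

\begin{nota}
Let $n=5+m$ with $m\geq1$, and identify $P(n)$ with
$\FF[x,y,z,u,v,w_1,\dots,w_m]$. Fix $j\geq8$, and let $F$ and its degree $d$ be as
in Proposition~\ref{pr-five}. Put $N_i=j+4+3i$, so that $d<2^{N_1}$. For a subset
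$J\subset\{1,\dots,m\}$ containing $1$, define
$$f_J=F\cdot\prod_{i\in J}(xy)^{2^{N_i}}w_i^{2^{N_i+1}-1}
\cdot\prod_{i\notin J}w_i^{2^{N_i+2}-1}.$$
These $2^{n-6}$ monomials all have degree $d+\sum_{i=1}^m(2^{N_i+2}-1)$.
\end{nota}

\begin{theo}\label{th-main}
The monomials $f_J$ are hit. Their symmetrizations $\sigma(f_J)$ are linearly
independent modulo the $\tau$-hit elements of $P(n)$.
\end{theo}

\begin{proof}
The monomial $f_J$ is obtained from $F$ by multiplying, for $i=1,\dots,m$ in turn,
by $w_i^{2^{N_i}-1}p_i^{2^{N_i}}$, where $p_i=xyw_i$ if $i\in J$ and $p_i=w_i^3$
otherwise. The degree before the $i$-th step is less than $2^{N_i}$. This holds for
$i=1$, and follows in general from $2^{N_i}+2^{N_i+2}<2^{N_{i+1}}$. By
Proposition~\ref{pr-five} and Lemma~\ref{lm-top}, $f_J$ is hit.

For $K\subset\{1,\dots,m\}$, put $w_K=\sum_{i\in K}w_i$. Define
$\gamma_K:P(n)\to\FF[x,y,z]$ by making the simultaneous substitution
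$$x\mapsto x+w_K,\quad y\mapsto y+w_K,\quad u\mapsto x+z,\quad v\mapsto y+z,$$
with $z$ and the $w_i$ unchanged, and then taking the coefficient of
$\prod_{i=1}^mw_i^{2^{N_i+2}-1}$. This map commutes with $\tau$ and, by
Lemma~\ref{lm-coef}, with the Steenrod squares. It therefore preserves $\tau$-hit
polynomials. In the degree of the $f_J$, it retains only terms whose total degree
in $x,y,z$ after substitution is $d$.

Let $f$ be a $\tau$-invariant monomial in the orbit of $f_J$ such that
$\gamma_K(f)\neq0$. We claim that $f=f_J$. The exponents of $f_J$ are
$$a=22\cdot2^j-1+\sum_{i\in J}2^{N_i}\quad\text{and}\quad b=11\cdot2^j,$$
each occurring twice, together with $c_0=10\cdot2^j-1$ and the exponents
$c_i\in\{2^{N_i+1}-1,\,2^{N_i+2}-1\}$ of the $w_i$. The numbers
$a,b,c_0,\dots,c_m$ are distinct. Since $f$ is $\tau$-invariant, one of the pairs
$\{x,y\}$ and $\{u,v\}$ carries the exponent $a$ in $f$, and the other carries $b$.
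The condition $\gamma_K(f)\neq0$ forces the exponents of $u$ and $z$ in $f$ to be
at most $d$, and that of $w_i$ to be at most $2^{N_i+2}-1$. As $1\in J$, we have
$a>d$, so $u$ and $v$ carry the exponent $b$. We have $c_i>d$ for $i\geq1$, so $z$
carries $c_0$. Finally $c_{i'}>2^{N_i+2}-1$ for $i'>i$, so $w_i$ carries $c_i$, by
induction on $i$. This proves the claim.

Next, $\gamma_K(f_J)$ is the coefficient of the monomial
$M=\prod_{i\in J}w_i^{2^{N_i+1}}$ in
$$F(x+w_K,\,y+w_K,\,z,\,x+z,\,y+z)\cdot
\prod_{i\in J}\big(x^{2^{N_i}}+w_K^{2^{N_i}}\big)
\big(y^{2^{N_i}}+w_K^{2^{N_i}}\big).$$
Only terms of degree $d$ in $x,y,z$ contribute, and $d<2^{N_i}$ for all $i$. So the
product over $J$ contributes only through $\prod_{i\in J}w_K^{2^{N_i+1}}$, and the
first factor only through $\rho_0(F)$. By uniqueness of binary expansions, the
coefficient of $M$ in $\prod_{i\in J}w_K^{2^{N_i+1}}$ is $1$ if $J\subset K$ and $0$
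otherwise. With the claim and Lemma~\ref{lm-fix}, this gives, modulo $\tau$-hit
elements,
$$\gamma_K(\sigma(f_J))=
\begin{cases}\rho_0(F)&\text{if }J\subset K,\\0&\text{otherwise.}\end{cases}$$

Suppose that a nonempty sum of distinct $\sigma(f_J)$ is $\tau$-hit. Choose $K$
minimal among the sets $J$ which occur in it, and apply $\gamma_K$. We find that
$\rho_0(F)$ is $\tau$-hit, contrary to Proposition~\ref{pr-five}.
\end{proof}

Elements which are hit in $B(n)$ are $\tau$-hit, and the degree of the $f_J$
increases with $j$. So Theorem~\ref{thi} follows from Theorem~\ref{th-main}. For
$n=6$, the result reads as follows; the example (\ref{eq-ex}) is the case $j=8$.

\begin{cor}
For every $j\geq8$, the monomial
$$(x_1x_2)^{150\cdot2^j-1}\,(x_3x_4)^{11\cdot2^j}\,
x_5^{10\cdot2^j-1}\,x_6^{256\cdot2^j-1},$$
of degree $588\cdot2^j-4$, is hit in $P(6)$, and its symmetrization is not hit in
$B(6)$.
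\end{cor}

For completeness, we note that the relations of Section~\ref{s2} also refute the
converse of Conjecture~\ref{conj}, already in four variables.

\begin{pr}
The monomial $f=x_1^{11}x_2^5x_3^6x_4^8$ is not hit in $P(4)$, but $\sigma(f)$ is
hit in $B(4)$.
\end{pr}

\begin{proof}
We have $f=[x_1x_2\,|\,x_1x_3\,|\,x_2x_3\,|\,x_1x_4]$. The substitution
$x_3\mapsto x_1+x_2$, $x_4\mapsto x_2$ turns each block into a product of two
independent forms. By (\ref{eq-C}), $C^4$ sends the result to $1$. Hence $f$ is not
hit.

Hypothesis~\ref{hyp} holds with $k=2$, $j=4$ and $d=15+15$. Apply (\ref{eq-P}) to
the last two blocks, with $\xi=x_1x_2x_3$ and $\eta=x_4$:
$$f\equiv[x_1x_2\,|\,x_1x_3\,|\,x_1x_3\,|\,x_2x_4]
+[x_1x_2\,|\,x_1x_3\,|\,x_1x_2\,|\,x_3x_4].$$
By (\ref{eq-P}) with $\xi=x_1x_2x_3$ and $\eta=x_1$, the first two blocks of the
second term may be exchanged. So $f\equiv f'+sf'$, where $f'$ is the first term and
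$s$ is the transposition $(23)$. The transfer kills $f'+sf'$. It sends $f$ to
$\sigma(f)$, because the exponents of $f$ are distinct. Thus $\sigma(f)$ is hit in
$B(4)$.
\end{proof}

\appendix

\section{The Steenrod squares on polynomial algebras}

The facts below are classical, and can be found in \cite{WW}. The two theorems are
also recalled in \cite[\S\S\,1--2]{Sum}.

\paragraph*{Instability and conjugation.}
We have $\Sq^i(p)=p^2$ if $i=\deg p$, and $\Sq^i(p)=0$ if $i>\deg p$. Let $\chi$ be
the antipode of $\A$. The total operation $\sum_i\chi(\Sq^i)$ is multiplicative,
and sends a linear form $w$ to $\sum_{r\geq0}w^{2^r}$. For any polynomials $p$ and
$q$, one has the congruence known as the $\chi$-trick (Wood \cite{Wood}):
\begin{equation}\label{eq-chi}
\Sq^i(p)\,q\equiv p\,\chi(\Sq^i)(q).
\end{equation}

\paragraph*{Extraction of coefficients.}
We use the following form of the fact that a monomial with exponents $2^s-1$ never
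occurs in a hit polynomial.

\begin{lm}\label{lm-coef}
The map $P(n)[w]\to P(n)$ which takes the coefficient of $w^{2^s-1}$ commutes with
all Steenrod squares.
\end{lm}

\begin{proof}
We have $\Sq^i(w^a)=\binom{a}{i}w^{a+i}$. If $a+i=2^s-1$, then the binary
expansions of $a$ and $i$ have no digit $1$ in common, so $\binom{a}{i}$ is even
unless $i=0$. The Cartan formula gives the result.
\end{proof}

\paragraph*{Kameko's map.}
The linear endomorphism $C$ of $\FF[x_1,\dots,x_k]$ sends a monomial
$x_1\cdots x_k\,m^2$ to $m$, and all other monomials to $0$. It commutes with
permutations of the variables. For polynomials $p,q$ and linear forms
$\lambda_1,\dots,\lambda_k$, it satisfies
\begin{equation}\label{eq-C}
C(pq^2)=C(p)\,q,\qquad
C(\lambda_1\cdots\lambda_k)=\det(\lambda_1,\dots,\lambda_k).
\end{equation}
It preserves hit polynomials, because
\begin{equation}\label{eq-CSq}
C\,\Sq^{2i}=\Sq^i\,C,\qquad C\,\Sq^{2i+1}=0.
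\end{equation}
Let $\mu(d)$ be the least number of terms in an expression of $d$ as a sum of
integers of the form $2^s-1$.

\begin{theo}[Kameko \cite{Kam}]\label{th-kameko}
Let $p\in\FF[x_1,\dots,x_k]$ have degree $2e+k$, where $e>0$ and $\mu(2e+k)=k$.
Then $p$ is hit if and only if $C(p)$ is hit.
\end{theo}

\paragraph*{Singer's criterion.}
The \emph{weight sequence} of a monomial is $(\omega_0,\omega_1,\dots)$, where
$\omega_i$ is the number of its exponents whose binary expansion contains $2^i$.
These sequences are ordered lexicographically from the left.

\begin{theo}[Singer \cite{Sin}]\label{th-singer}
Let $d=\sum_{i=1}^k(2^{s_i}-1)$, with $s_1>\dots>s_{k-1}\geq s_k>0$ and $k\leq n$.
A monomial of degree $d$ in $P(n)$ whose weight sequence is smaller than that of
$\prod_{i=1}^kx_i^{2^{s_i}-1}$ is hit.
\end{theo}

\begin{thebibliography}{WW18}

\bibitem[CH96]{CH} M.~C. Crabb and J.~R. Hubbuck, \emph{Representations of the
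homology of $BV$ and the Steenrod algebra II}, in Algebraic topology: new trends in
localization and periodicity, Progr. Math. 136, Birkh\"auser, 1996, 143--154.

\bibitem[Dj07]{Dj-gr} A.~Djament, \emph{Foncteurs en grassmanniennes, filtration de
Krull et cohomologie des foncteurs}, M\'em. Soc. Math. Fr. 111 (2007).

\bibitem[Dj09]{Dj} A.~Djament, \emph{Le foncteur $V\mapsto\FF[V]^{\otimes3}$ entre
$\FF$-espaces vectoriels est noeth\'erien}, Ann. Inst. Fourier 59 (2009), 459--490.

\bibitem[Ja11]{Jan} A.~S. Janfada, \emph{On a conjecture on the symmetric hit
problem}, Rend. Circ. Mat. Palermo 60 (2011), 403--408.

\bibitem[JW02]{JW1} A.~S. Janfada and R.~M.~W. Wood, \emph{The hit problem for
symmetric polynomials over the Steenrod algebra}, Math. Proc. Cambridge Philos.
Soc. 133 (2002), 295--303.

\bibitem[JW03]{JW2} A.~S. Janfada and R.~M.~W. Wood, \emph{Generating
$H^*(BO(3),\FF)$ as a module over the Steenrod algebra}, Math. Proc. Cambridge
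Philos. Soc. 134 (2003), 239--258.

\bibitem[Ka90]{Kam} M.~Kameko, \emph{Products of projective spaces as Steenrod
modules}, Ph.D. thesis, Johns Hopkins University, 1990.

\bibitem[Na04]{Nam} T.~N. Nam, \emph{$\A$-g\'en\'erateurs g\'en\'eriques pour
l'alg\`ebre polynomiale}, Adv. Math. 186 (2004), 334--362.

\bibitem[PD26]{PD} D.~V. Ph\'uc and P.~V. Danchev, \emph{The symmetric hit problem
in four variables: Relative cohits and stabilizer-fixed preimages}, preprint, 2026,
arXiv:2606.02626.

\bibitem[Si91]{Sin} W.~M. Singer, \emph{On the action of Steenrod squares on
polynomial algebras}, Proc. Amer. Math. Soc. 111 (1991), 577--583.

\bibitem[Su15]{Sum} N.~Sum, \emph{On the Peterson hit problem}, Adv. Math. 274
(2015), 432--489; arXiv:1412.3309.

\bibitem[WW09]{WW-flag} G.~Walker and R.~M.~W. Wood, \emph{Flag modules and the hit
problem for the Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. 147 (2009),
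143--171.

\bibitem[WW18]{WW} G.~Walker and R.~M.~W. Wood, \emph{Polynomials and the mod 2
Steenrod algebra}, Vols.~1 and~2, London Math. Soc. Lecture Note Ser. 441 and 442,
Cambridge University Press, 2018.

\bibitem[Wo89]{Wood} R.~M.~W. Wood, \emph{Steenrod squares of polynomials and the
Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 307--309.

\end{thebibliography}
\end{document}
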